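\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Hh}{\widehat{H}}

\title{Linear Size-to-Height Increase Characterizes Tree-to-Tree Hennie Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Linear Size-to-Height Increase and Hennie Machines}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A tree-to-tree Hennie machine walks and writes on its input tree, and visits
each input node a bounded number of times per output branch. Its translation
therefore has linear size-to-height increase. We prove a converse. If a
translation of linear size-to-height increase is defined by an MSO set
interpretation, or by a composition of macro tree transducers and Hennie
machines, then a single Hennie machine computes it. The factors of the
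composition may have arbitrary growth. Linear height increase is characterized
in the same way by ``narrow'' Hennie machines. Both properties are decidable,
and the machines can be constructed. The proof extends the in-lining of
bounded-depth skeleta, known from the depth proper normal form of macro tree
transducers, to compositions.
\end{abstract}

\section{Introduction}

A bound on the growth of a tree translation often reveals how the translation
can be computed. The classical instance concerns total deterministic macro tree
transducers~\cite{EV85} (``mtts''): the translation of an mtt has linear size
increase if and only if it is an MSO transduction~\cite{EM03}. The same holds
for arbitrary compositions of mtts~\cite{EIM}, although their intermediate
trees may be enormous.

This paper is about the height of the output. A translation has \emph{linear
size-to-height increase} (``LSHI'') if the output height is linear in the input
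size, and \emph{linear height increase} (``LHI'') if it is linear in the input
height. Gallot, Maneth, Nakano and Peyrat~\cite{GMNP} decide both properties for
a single mtt. Building on this, Dartois, Nguy\~{\^e}n and Peyrat~\cite{DNP}
introduce \emph{tree-to-tree Hennie machines}, which have LSHI by design. They
prove that
\[
\text{mtts of LSHI}\ \subseteq\ \text{Hennie machines}\ \subseteq\
\text{MSO set interpretations},
\]
and that Hennie machines compute all compositions of mtts in which \emph{every
factor} has LHI. They offer their model as a step towards determining which
LSHI translations can be computed by reasonable transducers. Their results
leave two evident candidates for a larger class: the set interpretations of
LSHI, and the compositions of mtts that have LSHI although their factors do
not. We prove that neither class goes beyond Hennie machines.

More precisely, we consider translations of the form
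\[
f=I\circ H_\ell\circ\cdots\circ H_1\qquad(\ell\geq 0),
\]
where the $H_i$ are Hennie machines, $H_1$ is applied first, and $I$ is a set
interpretation. This covers all compositions of mtts, and with them
deterministic pebble tree transducers~\cite{EHS} and high level tree
transducers~\cite{EV88}. We show that $f$ has LSHI if and only if one Hennie
machine computes it. It has LHI if and only if it is computed by a
\emph{narrow} Hennie machine, which makes a bounded number of visits to every
antichain of input nodes. A single mtt would not do as the target, because the
composition hierarchy of LHI mtts is strict~\cite{DNP}.

A small example shows the difficulty. Let a first transducer produce a comb
with $k$ equal teeth:
\[
a^k(b^m(e))\ \mapsto\ g(t,g(t,\dots g(t,e)\dots)),\qquad t=b^m(e).
\]
Let a second transducer walk along the spine, enter each tooth, output one
symbol for each of its first $d$ nodes, and come back. For $d=2$ the
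composition has LSHI, but a direct simulation visits the first $b$ of the
input at least $k$ times. The remedy is that the work in a tooth has bounded
depth. It can be in-lined at the $a$-node that calls the tooth, using regular
look-around. If there is no limit $d$, then in-lining is impossible, but
pumping $k$ and $m$ gives quadratic height.

This alternative is the idea behind the depth proper normal form
of~\cite{GMNP}: what has bounded depth is in-lined, and what has unbounded depth
cannot be called unboundedly often. In Section~\ref{sec:inline} we apply it to
the pieces into which an input edge cuts the computation of a Hennie machine.
This absorbs the machines $H_\ell,\dots,H_1$ into $I$, one after the other. In
Section~\ref{sec:height} we turn the resulting set interpretation into a
machine. Here the obstacle is that a set interpretation may encode an output
node and its child by completely different sets. We show that under LSHI the
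encoding can be maintained with a bounded number of visits. A second in-lining
step then deals with LHI.

For $\ell=0$ the decidability of LSHI is due to Gallot, Lhote and
Nguy\~{\^e}n~\cite{GLN}, who also compute the polynomial degree and discuss the
dependence on the input height. Colcombet, Lhote and Ohlmann~\cite{CLO} prove
that every string-to-string set interpretation is the \emph{yield} of a Hennie
machine. There the machine is free to choose the shape of its output tree,
whereas here the tree is prescribed and the inputs are trees. We do not use
their theorem. We borrow two standard devices. Replacing a large set of nodes
by one path with many branchings comes from work on the diagonal
problem~\cite{HKO,CPSW}, and the transcript argument of Lemma~\ref{lm:rows}
comes from communication complexity~\cite{KN}.

\section{Preliminaries}

For a tree $s$ over a ranked alphabet we write $V(s)$ for its set of nodes,
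$ui$ for the $i$-th child of $u$, $s/u$ for the subtree at $u$, $|s|$ for the
size, and $\hgt(s)$ for the height. Every node counts as its own ancestor.
Throughout, $R\geq2$ bounds the ranks of all alphabets at hand. A
\emph{translation} is a total function $f$ from trees to trees. It has LSHI if
$\hgt(f(s))=O(|s|)$, and LHI if $\hgt(f(s))=O(\hgt(s)+1)$.

Let $Y$ be a set of nodes of a tree $t$ and let $\nu$ be a node. A proper
ancestor $\mu$ of $\nu$ is a \emph{fork for $Y$ and $\nu$} if $Y$ has an element
that lies in $t/\mu$, but not in the subtree of the child of $\mu$ that leads
to~$\nu$.

\begin{lemma}\label{lm:fork}
There are at most $|Y|$ forks for $Y$ and $\nu$. If $|Y|\geq 2R^m$, then there
are at least $m$ forks for some $\nu$.
\end{lemma}
\begin{proof}
Different forks have different witnesses in $Y$. Let $y(\mu)$ be the number of
elements of $Y$ in $t/\mu$. Descend from the root to a leaf, always to a child
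with maximal $y$. The value $y+1$ changes only at forks, there by a factor of
at most $R$, and it is at most $2$ at the leaf.
\qed
\end{proof}

\subsection{Annotations and Set Interpretations}

An \emph{annotation} of $s$ is a mapping $X:V(s)\to C$ into a fixed finite set.
Nodes, edges and sets of nodes are coded by annotations. A property of a tree
with some annotations is \emph{regular} if a finite tree automaton recognizes
it, or equivalently, if it is definable in monadic second-order logic
(MSO)~\cite{TW}. So regular properties are effectively closed under Boolean
operations and under quantification over annotations. A function with finitely
many values is regular if taking each value is a regular property.

Removing an edge splits $V(s)$ into two \emph{sides}, a lower and an upper one.
We write $\bar S$ for the side opposite to $S$. Fix a deterministic bottom-up
automaton for a regular function. The \emph{type} of an annotation of the lower
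side is the state reached on it. The type of an annotation of the upper side is
the mapping from states to values that it induces. The value of the function
depends only on the two types, and there are finitely many types.

A \emph{set interpretation}~\cite{CL} $I$ consists of regular properties
$\dom(s,X)$, $\mathsf{lab}_\delta(s,X)$ for each output symbol $\delta$, and
$\mathsf{below}_i(s,X,Y)$ for each child number $i$. We write $I(s)=t$ if the
annotations that satisfy $\dom$ can be identified with the nodes of $t$ so that
\begin{itemize}
\item $\mathsf{lab}_\delta(s,X)$ holds iff $X$ has label $\delta$, and
\item $\mathsf{below}_i(s,X,Y)$ holds iff $Y$ lies in the subtree of the $i$-th
child of $X$.
\end{itemize}
Thus the ancestor relation, and not only the child relation, has to be regular.
This corresponds to the use of the order of positions in~\cite{CLO}. The
identity is a set interpretation.

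\subsection{Hennie Machines}

A \emph{Hennie machine} $H$ has a finite set of states and a finite memory
alphabet. A \emph{configuration} on the input $s$ is a triple $c=(q,u,w)$ of a
state $q$, a head position $u\in V(s)$, and an annotation $w$, the memory. We
regard $c$ as one annotation, namely $w$ with $q$ attached to $u$. Initially the
head is at the root, the state is the initial one, and the memory is blank.

An \emph{instruction} writes a memory symbol at the head, enters a new state,
and moves the head to the parent, to a child, or not at all. There are finitely
many \emph{rules} $\gamma(\iota_1,\dots,\iota_k)$, where the $\iota_i$ are
instructions and $\gamma$ is an output symbol of rank $k$ or a special unary
\emph{silent} symbol. The rule that applies to $c$ is a regular function of
$(s,c)$ (``look-around''), and it contains only possible moves. If $\iota_i$
leads from $c$ to $c_i$, then $c$ generates the tree
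$t_c=\gamma(t_{c_1},\dots,t_{c_k})$.

The initial configuration generates the \emph{computation tree} $\Hh(s)$. Its
nodes $\nu$ are called \emph{steps}, and $c_\nu$ is the configuration at $\nu$.
The machine comes with a \emph{visit bound} $\beta$: for every $s$ and
$u\in V(s)$, each path of $\Hh(s)$ has at most $\beta$ steps with the head at
$u$. The output $H(s)$ is obtained from $\Hh(s)$ by deleting the silent nodes.
Clearly $H$ has LSHI.

The machine is \emph{narrow} if there is a constant that bounds, for every $s$,
every antichain $U\subseteq V(s)$ and every path of $\Hh(s)$, the number of steps
with the head in $U$. This follows the narrow-visit condition of~\cite{DNP}. A
narrow machine has LHI, because the nodes of a given depth form an antichain.

The machines of~\cite{DNP} have no look-around. They compute the same
translations as ours, as we show in the Appendix. We use the following two
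known facts.

\begin{proposition}[\cite{DNP}]\label{prop:refl}
The inverse image of a regular tree language under a Hennie machine is
effectively regular.
\end{proposition}

\begin{proposition}[\cite{EIM}]\label{prop:mtt}
Every mtt is effectively a composition of two deterministic tree-walking
transducers with regular look-around. The domain of such a transducer is
effectively regular.
\end{proposition}

A tree-walking transducer never writes, and no path of a terminating
computation repeats a pair of a state and a node. So it is a Hennie machine, once
we let it output a fixed leaf outside its domain. Hence every composition of
mtts is a composition of Hennie machines.

From now on, we assume that the memory of each node includes a \emph{list} of at
most $\beta$ entries. Each step appends an entry to the list at the head. The
entry records the number of the child taken in the computation tree, and whether
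the rule is silent. If the list at the head is full, which never happens in
$\Hh(s)$, then the machine outputs a leaf. Thus $t_c$ is finite for every $c$.
The next lemma is derived from Proposition~\ref{prop:refl} in the Appendix.

\begin{lemma}\label{lm:conf}
Let $H$ be a Hennie machine.
\begin{enumerate}
\item[(1)] A step $\nu$ is an ancestor of $\nu'$ iff each list of $c_\nu$ is a
prefix of the corresponding list of $c_{\nu'}$. In particular, $c_\nu$
determines $\nu$. Being one of the $c_\nu$ is a regular property.
\item[(2)] For a regular tree language $L$, ``$t_c\in L$'' is a regular property
of $(s,c)$.
\item[(3)] Let $g(s,P,c)$ be a regular function, where $P$ is a further
annotation. Annotate each node $\nu$ of $\Hh(s)$ by $g(s,P,c_\nu)$. Every regular
property of this annotated tree is a regular property of $(s,P)$.
\end{enumerate}
\end{lemma}

By~(1), a Hennie machine is a set interpretation, as already shown
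in~\cite{DNP}. Moreover, a set $M$ of proper ancestors of a step $\nu$ can be
given by an annotation of $s$, namely by marking entries in the lists of $c_\nu$.
Membership of $\mu$ in $M$ is then a regular property of $c_\mu$. If $Z$ is the
set of head positions of the steps in $M$, then $|M|/\beta\leq|Z|\leq|M|$.

\subsection{Pumping Through a Composition}

Let $F$ be a composition of zero or more Hennie machines, and let
$\psi(t,Z_1,Z_2)$ be a regular property of a tree with two sets of nodes. We say
that $(F,\psi)$ \emph{reaches $n$ on $s$} if $\psi(F(s),Z_1,Z_2)$ holds for some
sets with $|Z_1|,|Z_2|\geq n$.

\begin{lemma}\label{lm:pump}
It is decidable which of the following holds, and one of them does.
\begin{enumerate}
\item[(1)] Some number $n_0$, which can be computed, is reached on no input.
\item[(2)] Every $n\geq1$ is reached on an input of size $O(n)$.
\end{enumerate}
\end{lemma}
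\begin{proof}
We use induction on the number of machines. Suppose there are none. Take a
deterministic bottom-up automaton for $\psi$, with $b$ states. Call a state
\emph{$i$-looping} if it is mapped to itself by a context that contains an
element of $Z_i$. It is decidable whether the run on some accepted tree contains
both a $1$-looping and a $2$-looping state. If so, inserting $n$ copies of both
contexts proves~(2). If not, (1) holds with $n_0=2R^{b+1}$. Indeed, if
$|Z_i|\geq n_0$, then some path has $b+1$ forks for $Z_i$. Two of them have the
same state, and this state is $i$-looping.

Now let $F=H\circ F'$. We regard $\psi$ as a property of computation trees, by
ignoring silent nodes. Let $\psi'(r,Z'_1,Z'_2)$ say that there are $Z_1,Z_2$ with
$\psi(\Hh(r),Z_1,Z_2)$ and, for $i=1,2$, a step $\nu_i$ and a set $M_i$ of forks
for $Z_i$ and $\nu_i$ whose set of head positions is $Z_i'$. By
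Lemma~\ref{lm:conf}, $\psi'$ is regular. We have $|Z'_i|\leq|Z_i|$. So if
$(F',\psi')$ reaches $n$ on $s$, then so does $(F,\psi)$. Conversely, if
$(F,\psi)$ reaches $2R^{\beta n}$ on $s$, then $(F',\psi')$ reaches $n$ on $s$ by
Lemma~\ref{lm:fork}. The claim follows by induction.
\qed
\end{proof}

\section{In-lining of Shallow Blocks}\label{sec:inline}

In this section $f=I\circ H\circ F$ is a translation, where $I$ is a set
interpretation, $H$ is a Hennie machine, and $F$ is a composition of zero or
more Hennie machines. Our goal is to absorb $H$ into $I$. We write $r=F(s)$ and
$t=\Hh(r)$. We let $I$ work directly on $t$: it ignores the silent nodes, and
$\dom$ requires a fixed value at these nodes.

Take a deterministic bottom-up automaton for $\dom$, and pair its states with
the values of the annotation. This gives a nondeterministic tree automaton $A$
whose accepting runs on $t$ correspond bijectively to the annotations that
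satisfy $\dom$. So $A$ has exactly $|f(s)|$ accepting runs on $t$. We want to code
these runs by annotations of $r$, although $t$ may be exponentially larger
than~$r$.

\subsection{Blocks and Their Depth}

For a node $\nu$ of $t$ and a state $p$ of $A$, let $\#(\nu,p)$ be the number of
runs on $t/\nu$ with $p$ at the root. A transition from $p$ to $p_1,\dots,p_k$ on
the label of $\nu$ is \emph{feasible} for $(\nu,p)$ if $\#(\nu i,p_i)\geq1$ for
all $i$. The pair $(\nu,p)$ is \emph{ambiguous} if $\#(\nu,p)\geq2$. It is
\emph{critical} if it has two feasible transitions, or if it has exactly one and
at least two of the pairs $(\nu i,p_i)$ are ambiguous. A \emph{chain} is a
sequence of pairs in which each $(\nu,p)$ is followed by a pair $(\nu i,p_i)$ of
one of its feasible transitions.

The number $\#(\nu,p)$ is the sum of the products $\prod_i\#(\nu i,p_i)$ over the
feasible transitions. So it never increases along a chain, and it decreases
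strictly after a critical pair. Critical pairs are ambiguous. Therefore
\begin{equation}\label{eq:chain}
\text{if a chain from $(\nu,p)$ has $m\geq1$ critical pairs, then }\#(\nu,p)>m.
\end{equation}

The \emph{profile} of a configuration $c$ consists of its rule and of the
numbers of runs, counted up to $2$, from each state of $A$ on $t_c$ and on the
direct subtrees of $t_c$. It determines feasibility, ambiguity and criticality.
By Lemma~\ref{lm:conf}(2), the profile is a regular function of $(r,c)$. In this
section, types refer to this function.

Fix an edge of $r$. A \emph{block} is a maximal connected set of nodes of $t$
whose head positions lie on the same side $S$ of this edge. Its \emph{exits} are
the children of its nodes that do not belong to it. They are roots of blocks on
the side $\bar S$. Every crossing of the edge starts at one of its two
endpoints, so a path of $t$ meets at most $2\beta+1$ blocks. If the root of a
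block has the configuration $(q,u,w)$, then the \emph{key} of the block is
\[
\chi=\bigl(q,\ u,\ w|_S,\ \text{the type of }w|_{\bar S}\bigr).
\]
The memory on $\bar S$ does not change within the block. By induction along the
block, the key therefore determines
\begin{itemize}
\item the addresses of the nodes and exits of the block, relative to its root,
\item the profiles of its nodes, and
\item the state, the head position and the memory on $S$ at its nodes and exits.
\end{itemize}
Different blocks with the same key have incomparable roots, because the list at
$u$ grows with each visit.

Let $K\geq1$. A pair $(\chi,p)$ is \emph{$K$-deep} if a block with key $\chi$
contains a chain that starts at its root, in state $p$, and has $K$ critical
pairs. This does not depend on the choice of the block.

\begin{definition}
The number $K$ is a \emph{copy bound} for $r$ if for every accepting run $\rho$
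on $t$, every edge of $r$ and every $K$-deep pair $(\chi,p)$, fewer than $K$
blocks with key $\chi$ have the state $p$ at their root in $\rho$.
\end{definition}

As an example, let $H$ produce the comb of the Introduction, and cut $r$ between
the $a$'s and the $b$'s. Each tooth is a block, and these $k$ blocks have a
bounded number of different keys. If $\dom$ asks for one marked node in each
tooth, then the teeth are deep, and there are $(m+1)^k$ accepting runs. If the
mark has to be on one of the first two nodes of each tooth, then no tooth is
deep for large $K$. The next lemma shows that the first situation is the only
obstacle to a copy bound.

\begin{lemma}\label{lm:copy}
It is decidable whether some $K$ is a copy bound for all trees $r$ in the range
of $F$. If so, such a $K$ can be computed. If not, $f$ does not have LSHI.
\end{lemma}
\begin{proof}
Let $\psi(r,Z_1,Z_2)$ say that there are an edge of $r$, a state $p$, a block with
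root $\nu_0$ and, for $i=1,2$, a step $\mu_i$ and a set $M_i$ of proper ancestors
of $\mu_i$ with set of head positions $Z_i$, such that the following hold.
\begin{enumerate}
\item[(a)] For some accepting run $\rho$, all nodes of $M_1$ are forks for $Y$ and
$\mu_1$. Here $Y$ is the set of roots $\nu$ of those blocks that have the same key
as the block of $\nu_0$ and satisfy $\rho(\nu)=p$.
\item[(b)] The step $\mu_2$ lies in the block of $\nu_0$, and some chain from
$(\nu_0,p)$ to $\mu_2$ has critical pairs at all nodes of $M_2$.
\end{enumerate}
Sides and equality of keys are regular properties of configurations. The rest
of~(a) and~(b) is expressible in MSO on $t$. So $\psi$ is regular by
Lemma~\ref{lm:conf}, and we apply Lemma~\ref{lm:pump} to $(F,\psi)$.

Suppose that $n_0\geq1$ is never reached, and let $K=2R^{\beta n_0}$. If $K$ were
not a copy bound for some $r=F(s)$, we would have a set $Y$ as in~(a) with at
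least $K$ elements, and a chain as in~(b) with $K>\beta n_0$ critical pairs. By
Lemma~\ref{lm:fork} we could choose $|M_1|,|M_2|\geq\beta n_0$, and $n_0$ would be
reached. So $K$ is a copy bound.

Suppose instead that each $n\geq1$ is reached on an input $s$ of size $O(n)$.
Then $Y$ has at least $n$ pairwise incomparable nodes. Their blocks have the same
key, so each of them contains a chain as in~(b). By~\eqref{eq:chain},
$\#(\nu,p)>n$ for all $\nu\in Y$. We can replace $\rho$ independently below these
nodes, so $|f(s)|\geq n^n$. This excludes LSHI, which implies
$|f(s)|\leq R^{O(|s|)}$. It also excludes a copy bound, because the chains and the
sets $Y$ become arbitrarily large.
\qed
\end{proof}

\subsection{The Construction and Its Iteration}

Let $C$ be the finite set of values used to write configurations as
annotations. An accepting run $\rho$ defines a function $\lambda_\rho$ on the
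annotations $X:V(r)\to C$. We let $\lambda_\rho(X)=\rho(\nu)$ if $X=c_\nu$, and
$\lambda_\rho(X)=\bot$ if $X$ is not the configuration of a step. For an edge of
$r$ and an annotation $a$ of its lower side, the \emph{row} of $a$ is the function
$b\mapsto\lambda_\rho(a\cup b)$ on the annotations of the upper side.

\begin{lemma}\label{lm:rows}
From $H$, $A$ and $K$ one can compute a number $K'$ with the following property.
If $K$ is a copy bound for $r$, then for every accepting run $\rho$ there are at
most $K'$ different rows at each edge of $r$.
\end{lemma}
\begin{proof}
Fix $r$, $\rho$ and the edge. Call a node $\nu$ ambiguous or critical if
$(\nu,\rho(\nu))$ is. We give a \emph{name} to each block, starting with the
lowest blocks of $t$. Consider a block with key $\chi$ and with state $p$ at its
root.
\begin{itemize}
\item If $(\chi,p)$ is $K$-deep, then the name is $(p,j)$. Here $j<K$ is the
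position of the block, from left to right, among the blocks with key $\chi$ and
state $p$.
\item Otherwise the block is \emph{shallow}. Its name consists of $p$, the
transitions of $\rho$ at its critical nodes, and the names of the blocks at its
ambiguous exits. Both sequences are listed in pre-order.
\end{itemize}
The second kind of name is the skeleton that we in-line. The names of its exits
play the role of the helper states of~\cite{GMNP}.

\smallskip
\emph{The number of names is bounded.} The ambiguous nodes and exits of a
shallow block form a tree, possibly empty, that contains all its critical nodes.
Every node with two children in this tree is critical, and each path of the
block has fewer than $K$ critical nodes. So the tree has at most $R^K$ leaves.
Hence there are at most $R^K$ ambiguous exits and at most $KR^K$ critical nodes.
Names are nested to depth at most $2\beta+1$. So they all belong to a finite set
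that is computable from $H$, $A$ and $K$.

\smallskip
\emph{The key and the name of a block determine $\rho$ on it, and the names at
its exits.} In the deep case they determine the block itself. In the shallow
case, traverse the block in pre-order, using the profiles given by the key. At a
critical node, take the next transition from the name. At any other node there
is only one feasible transition. At an ambiguous exit, take the next name of the
sequence. At any other exit, the name consists of its state and two empty
sequences.

\smallskip
The \emph{transcript} of a step $\nu$ lists, for each block on the path to $\nu$,
the state of $H$ at its root, the type in its key, and its name. It ends with
$\rho(\nu)$. The number of possible transcripts has a computable bound $T$.

Let $\nu$ and $\nu'$ have the same transcript. Write $c_\nu=a\cup b$ and
$c_{\nu'}=a'\cup b'$, where $a$ and $a'$ annotate the lower side. We claim that
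$\lambda_\rho(a\cup b')=\rho(\nu)$. Follow a path of $t$ that makes the choices of
$\nu$ in lower blocks and the choices of $\nu'$ in upper blocks. We show by
induction on $j$ that, on entering its $j$-th block,
\begin{itemize}
\item the state and the name are those given by the transcript,
\item the lower memory is the same as when the path to $\nu$ enters its $j$-th
block, and
\item the upper memory is the same as when the path to $\nu'$ enters its $j$-th
block.
\end{itemize}
This is clear for $j=1$. Suppose that the $j$-th block is a lower one; the other
case is symmetric. The upper memories on the paths to $\nu$ and $\nu'$ have the
same type. So our block has the same key and name as the $j$-th block on the path
to $\nu$. Hence the choices of $\nu$ can be followed, and they lead to an exit
with the same state, lower memory and name. The upper memory stays unchanged, as
it does on the path to $\nu'$. This is the induction step. In the last block, the
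same argument leads to a step with configuration $a\cup b'$ at which $\rho$ has
the value $\rho(\nu)$. This proves the claim.

Consequently, $\lambda_\rho(a\cup b)=p$ holds iff some transcript that ends with
$p$ belongs both to a step with lower part $a$ and to a step with upper part $b$.
So the row of $a$ is determined by a set of transcripts, and $K'=2^T$ is as
required.
\qed
\end{proof}

\begin{lemma}\label{lm:absorb}
Given a copy bound for the range of $F$, one can construct a set interpretation
$I'$ with $f=I'\circ F$.
\end{lemma}
\begin{proof}
Let $K'$ be as in Lemma~\ref{lm:rows}. We may assume that it exceeds the number
of states of $A$. Let $D=\{1,\dots,K'\}$. A \emph{program} is an annotation $P$ of
$r$ that gives each node of rank $k$ a mapping $C\times D^k\to D$. In addition, it
gives the root a mapping from $D$ to the states of $A$ and $\bot$. A program is
evaluated bottom-up on an annotation $X:V(r)\to C$. The result is a regular
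function of $(r,P,X)$. Let $\rho_P(\nu)$ be the result on $c_\nu$.

Every accepting run $\rho$ is of the form $\rho_P$. To see this, number the rows
at the edge above each node $u$, and the values of $\lambda_\rho$ at the root. The
number that belongs to an annotation of $r/u$ is determined by its value at $u$
and by the rows of its restrictions to the subtrees $r/ui$. Indeed, these
restrictions can be replaced one at a time by annotations with the same rows.
This defines the mappings of $P$.

By Lemma~\ref{lm:conf}(3), the properties ``$\rho_P$ is an accepting run'' and
``$\rho_P=\rho_{P'}$'' are regular. The domain of $I'$ consists of the programs $P$
such that $\rho_P$ is accepting and $P$ is the least program for this run. Here
programs are compared lexicographically along the pre-order of $r$, which is
MSO definable. The domain is in bijection with the accepting runs, and hence with
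the nodes of $f(s)$. The properties $\mathsf{lab}_\delta$ and $\mathsf{below}_i$ of
$I$ are regular properties of runs on $t$. By Lemma~\ref{lm:conf}(3) they are
regular properties of programs.
\qed
\end{proof}

Each application of Lemmas~\ref{lm:copy} and~\ref{lm:absorb} removes the last
machine of the composition. After $\ell$ iterations we obtain the following.

\begin{theorem}\label{th:setint}
Given a translation $f=I\circ H_\ell\circ\cdots\circ H_1$, one can either construct
a set interpretation for $f$ or establish that $f$ does not have LSHI.
\end{theorem}

\section{Linear Size-to-Height and Linear Height Increase}\label{sec:height}

Let $f$ now be defined by a set interpretation with annotations over $C$. We
identify the nodes of $f(s)$ with these annotations. Fix a deterministic
bottom-up automaton $B$ for the property ``$X$ and $Y$ are output nodes, and $Y$ is
an ancestor of $X$''.

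Consider an input $s$, an output node $X$, an edge of $s$, and a state $p$ of $B$.
Let $L_p$ be the set of annotations of the lower side on which, together with
$X$, the automaton $B$ reaches $p$. Let $U_p$ be the set of annotations of the
upper side on which, together with $X$, it accepts from $p$. Then the ancestors of
$X$ are exactly the annotations
\[
a\cup b\qquad\text{with } a\in L_p \text{ and } b\in U_p \text{ for some } p.
\]
We call $K\geq1$ a \emph{width bound} if $\min(|L_p|,|U_p|)\leq K$ for all $s$, $X$,
edges and states~$p$.

\begin{lemma}\label{lm:width}
One can either compute a width bound or establish that $f$ does not have LSHI.
\end{lemma}
\begin{proof}
Let $E$ be a set of annotations of a side, and let $a\in E$. A \emph{split} of $a$
in $E$ is a node that is, for some $a'\in E$, the first node in pre-order at which
$a'$ differs from $a$. Arrange $E$ in a trie. The splits of $a$ are the branching
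points on the way to $a$. So if $a$ has $m$ splits, then $|E|>m$. If every $a\in E$
has fewer than $m$ splits, then $|E|\leq|C|^m$.

Let $\psi(s,Z_1,Z_2)$ say that, for some $X$, edge and $p$, the set $Z_1$ consists
of splits of some $a$ in $L_p$, and $Z_2$ consists of splits of some $b$ in $U_p$.
This is regular. Apply Lemma~\ref{lm:pump} with the identity as $F$. If $n_0$ is
never reached, then $|C|^{n_0}$ is a width bound. Otherwise, for every $n$, an input
of size $O(n)$ has an output node with more than $n^2$ ancestors.
\qed
\end{proof}

Assume that $K$ is a width bound, and let $\kappa$ be $K$ times the number of
states of $B$. Fix $s$ and a path $Y_0,Y_1,\dots,Y_l$ from the root of $f(s)$ to a
leaf $X=Y_l$. We call the indices \emph{times}, and we call $Y_j|_S$ the \emph{part}
of $Y_j$ on the side $S$.

A side $S$ is \emph{settled} at time $j$ if $Y_i|_S=Y_j|_S$ for more than $\kappa$
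times $i<j$. It is \emph{closed} if $S$ is settled and $\bar S$ is not. Let $W_j$ be
the set of input nodes that lie in no side that is closed at time $j$. These
notions depend only on $Y_j$, not on the rest of the path, and they are regular
properties of $Y_j$. A side that is contained in a settled side is settled. In the
next lemma, ``bounded'' means bounded by a computable number that does not depend
on $s$ or on the path.

\begin{lemma}\label{lm:settled}
\begin{enumerate}
\item[(1)] For each edge, the number of times at which neither of its sides is
closed is bounded.
\item[(2)] For each side $S$, the number of times $j$ such that $S$ is closed at $j$
and $\bar S$ is closed at $j+1$ is bounded.
\item[(3)] The set $W_j$ is nonempty and connected. Each node belongs to $W_j$ for a
bounded number of times $j$.
\item[(4)] Let $v\in W_j$ have a neighbor $v'\notin W_j$, and let $S$ be the side of
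their edge that contains $v'$. Then there is a time $i<j$ with $v'\in W_i$ and
$Y_i|_S=Y_j|_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an edge. Call a part \emph{small} if it belongs to a set $L_p$ or $U_p$ with at
most $K$ elements. Each side has at most $\kappa$ small parts, and each $Y_j$ has a
small part on at least one side. The $Y_j$ are pairwise different. So a part that
is not small occurs at most $\kappa$ times, and the part on a settled side is
small.

(1) Both sides are settled at most $\kappa^2$ times. If neither is settled, then
some small part has occurred at most $\kappa$ times before. This happens at most
$2\kappa(\kappa+1)$ times.

(2) Write $Y_j=a_j\cup b_j$, where $a_j$ is the part on $S$. For a time $j$ as in the
statement, $a_j$ and $b_{j+1}$ are small. Associate with $j$ these two parts and the
type of the pair $(a_j,a_{j+1})$ for the regular property ``is a proper ancestor
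of''. There is a bounded number of such triples. Suppose that $j<j'$ have the same
triple. We know that
\[
a_{j'}\cup b_{j'}\quad\text{is a proper ancestor of}\quad a_{j'+1}\cup b_{j'+1}.
\]
Replace the pair $(a_{j'},a_{j'+1})$ by $(a_j,a_{j+1})$, which has the same type. Since
$a_j=a_{j'}$ and $b_{j'+1}=b_{j+1}$, we find that $Y_{j'}$ is a proper ancestor of
$Y_{j+1}$. This contradicts $j'\geq j+1$.

(3) Two closed sides $S,S'$ cannot cover $V(s)$, because then $\bar S\subseteq S'$
would be settled. So the complements of the closed sides are connected sets that
intersect pairwise. By the Helly property of subtrees, their intersection $W_j$ is
nonempty and connected.

Let $v\in W_j$. By~(1), it happens only a bounded number of times that some edge at
$v$ has no closed side. At all other times, every edge at $v$ has a closed side,
and this is the side without $v$. Then $Y_j$ is determined by $Y_j(v)$ and at most
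$R+1$ small parts. This happens at most $|C|\kappa^{R+1}$ times.

(4) The only side that contains $v'$ but not $v$ is $S$, so $S$ is closed at time
$j$. Let $a=Y_j|_S$. Whenever $S$ is settled with part $a$, more than $\kappa$ earlier
nodes of the path have this part. Their parts on $\bar S$ are pairwise different,
so one of them is not small. Hence there is an earlier time at which the part on
$S$ is $a$ and $\bar S$ is not settled. Let $i<j$ be the first time with these two
properties. By the argument just given and the minimality of $i$, the side $S$ is
not settled at time $i$ either. Every side that contains $v'$ contains $S$ or
$\bar S$, and is therefore not settled at time $i$. So $v'\in W_i$.
\qed
\end{proof}

\begin{lemma}\label{lm:machine}
Given a width bound, one can construct a Hennie machine for $f$.
\end{lemma}
\begin{proof}
On the branch that produces $Y_0,Y_1,\dots$, the machine works in rounds. In round
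$j$ it adds one \emph{record} to the memory of every node of $W_j$. A completed
record is never changed. By Lemma~\ref{lm:settled}(3), each node receives a bounded
number of records.

A record at $v$ consists of a value in $C$ and, for each neighbor $v'$ of $v$, a
pointer, which is the number of a record at $v'$. Starting from a record at $v$ and
following the pointers that lead away from $v$, we select one record at every node.
Their values form an annotation of $s$, the \emph{decoding} of the record. The
relation between a record and its decoding is a regular property of the memory. We
maintain the invariant that every record of round $j$ decodes to $Y_j$.

The record of round $j$ at $v$ has the value $Y_j(v)$. For a neighbor $v'\in W_j$, it
points to the record of round $j$ at $v'$. For a neighbor $v'\notin W_j$, let $S$ be
the side of their edge that contains $v'$. The record points to the first record at
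$v'$ whose decoding agrees with $Y_j$ on $S$. One exists by
Lemma~\ref{lm:settled}(4) and the invariant. As $W_j$ is connected, the new records
decode to $Y_j$.

At the start of round $j\geq1$, the head is at the topmost node of $W_{j-1}$, where
the record of round $j-1$ carries a bookmark. The state holds the number $i$ such
that $Y_j$ is the $i$-th child of $Y_{j-1}$. So $Y_j$, $W_j$ and the new records are
MSO definable from the configuration, and the machine can consult them by
look-around. It proceeds as follows.
\begin{enumerate}
\item It walks along the shortest path to the topmost node of $W_j$.
\item It traverses $W_j$ twice, depth-first. The first traversal allocates the new
records and the second one fills them.
\item It puts a new bookmark on the new record at the topmost node. Old and new
bookmarks are told apart by the parity of the round. It walks back to erase the old
bookmark, and returns.
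\item It outputs the label of $Y_j$, and enters round $j+1$ with child number $i$ on
its $i$-th branch.
\end{enumerate}
Only the last step is not silent. Round $0$ is the same, except that $Y_0$ is the
root of $f(s)$, $W_0=V(s)$, and there is no old bookmark. So the machine outputs
$f(s)$.

It remains to bound the visits. In one round, the machine makes a bounded number of
steps at each node. It visits $v$ in round $j$ only if $v\in W_j$, or if an edge at
$v$ lies on the walk of step~1. The first case occurs a bounded number of times by
Lemma~\ref{lm:settled}(3). In the second case, $W_{j-1}$ meets one side of that edge
and $W_j$ meets the other. Then either the edge has no closed side at time $j-1$ or
$j$, or its closed sides at these two times are opposite. By
Lemma~\ref{lm:settled}(1) and~(2), this occurs a bounded number of times.
\qed
\end{proof}

For LHI we in-line once more. This time we in-line the input subtrees that
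contribute only a bounded number of symbols to an output path.

\begin{lemma}\label{lm:narrow}
Given a Hennie machine $H$, one can either construct an equivalent narrow machine or
establish that $H$ does not have LHI.
\end{lemma}
\begin{proof}
Take a deterministic bottom-up automaton for the set of configurations $c_\nu$, with
$b$ states, and let $K=2\beta R^{b+1}$. An input node $u$ is \emph{loaded} at the step
$\nu$ if the lists of $c_\nu$ contain at least $K$ non-silent entries within $s/u$.
Ancestors of loaded nodes are loaded, and a loaded node stays loaded along a path of
$\Hh(s)$. Let $\psi(s,Z_1,Z_2)$ say that $Z_1=Z_2$ is an antichain whose nodes are all
loaded at some common step. By Lemma~\ref{lm:pump}, we can decide whether the size of
these antichains is bounded.

\smallskip
\emph{Suppose that it is unbounded.} Call a state of the automaton \emph{looping} if
it is mapped to itself by a context with a non-silent entry. Fix one such context for
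each looping state, and let $h$ bound their heights. Below a loaded node, at least
$2R^{b+1}$ nodes have a non-silent entry. By Lemma~\ref{lm:fork}, some node there has
a looping state. Take an antichain of $k$ loaded nodes, and insert $N$ copies of a
fixed context below each of them. The result is again the configuration of a step,
on an input of height at most $\hgt(s)+Nh$. It has at least $kN$ non-silent entries,
so the output has height at least $kN$. Letting $N$ grow, we see that any constant
for LHI is at least $k/h$. As $k$ is arbitrary, $H$ does not have LHI.

\smallskip
\emph{Suppose that it is bounded.} We \emph{charge} a non-silent step $\nu$ to the
lowest ancestor of its head position that is loaded at $\nu$, or to the root if there
is none. Consider the steps of one path that are charged to $u$. At most $\beta$ of
them have the head at $u$. The others have the head in the subtree of a child of $u$
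that is not loaded, and there are at most $K$ of those for each child. So at most
$\beta+RK$ steps are charged to $u$.

The \emph{code} of a non-silent step $\nu$ is the annotation that lists, at each $u$,
the child numbers taken at those proper ancestors of $\nu$ that are charged to $u$.
The code determines $\nu$, and the relation between the code and $c_\nu$ is regular.
To see this, consider a machine that is given a code and a configuration $c$, and that
simulates $H$. At a non-silent step it walks up to the charged node, reads and crosses
out the next entry of the code, and walks back. If no entry is left there, it stops
and reports whether the whole code is crossed out and the simulated configuration is
$c$. (It rejects if an entry is not a valid child number.) The additional walks only
cross edges whose lower endpoint is not loaded, so they cross each edge at most $2K$
times. Thus this is a Hennie machine, and Proposition~\ref{prop:refl} applies.

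The new machine keeps the code of the current non-silent step $\nu$ in its memory. By
look-around it finds the label of $\nu$ and the node to which $\nu$ is charged. It walks
to this node along the shortest path and outputs the label. On the $i$-th branch it
appends $i$ to the code at this node, which yields the code of the next non-silent step.
So it is equivalent to $H$.

Let $u$ be a node other than the root. A step is charged to a node of $s/u$ iff its head
is in $s/u$ and $u$ is loaded. Along a path, the first condition changes at most $2\beta$
times and the second at most once. So the new machine crosses each edge a bounded number
of times, and it makes a bounded number of steps at each node. Apart from the root, it
only visits nodes that are loaded at the end of the path. An antichain contains a bounded
number of these. Hence the machine is narrow.
\qed
\end{proof}

We now combine Theorem~\ref{th:setint} with Lemmas~\ref{lm:width},
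\ref{lm:machine} and~\ref{lm:narrow}. Recall that Hennie machines have LSHI, that narrow
machines have LHI, and that LHI implies LSHI. This gives our main result.

\begin{theorem}\label{th:main}
Let $f=I\circ H_\ell\circ\cdots\circ H_1$ be a translation, where $\ell\geq0$, the $H_i$
are Hennie machines, and $I$ is a set interpretation.
\begin{enumerate}
\item[(1)] $f$ has linear size-to-height increase if and only if it is computed by a
Hennie machine.
\item[(2)] $f$ has linear height increase if and only if it is computed by a narrow
Hennie machine.
\end{enumerate}
Both properties are decidable, and the machines can be constructed.
\end{theorem}

Taking $\ell=0$, or taking the identity for $I$ and using Proposition~\ref{prop:mtt}, we
obtain the following.

\begin{corollary}
The translations of Hennie machines are exactly the set interpretations of LSHI, and
exactly the compositions of Hennie machines that have LSHI. They include every
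composition of mtts that has LSHI. The same statements hold for narrow machines and LHI.
\end{corollary}

\section{Conclusions}

For set interpretations and for compositions of mtts and Hennie machines, linear
size-to-height increase is the only condition needed for a translation to be computable
with a bounded number of visits. In this range, Hennie machines are to LSHI what MSO
transductions are to linear size increase. By the equivalence proved in~\cite{DNP}, all
these translations are also definable by affine $\lambda$-transducers with additive
branching.

Our proof does not cover arbitrary simply typed $\lambda$-transducers. For those, the
interaction across an input edge need not consist of a bounded number of blocks, and we
leave open whether their LSHI translations are computed by Hennie machines. Our
constructions use MSO repeatedly, and we have not determined the complexity of the two
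decision problems.

\appendix
\section*{Appendix}

\subsection*{Elimination of Look-Around}

A machine of~\cite{DNP} selects its rule from its state and from the label and the memory
symbol at the head. Its instructions always move the head, and one rule may output several
symbols. Splitting the right-hand sides into single symbols turns it into a machine of our
kind.

Conversely, let $H$ be a machine of our kind, and consider types for the regular function
that selects its rules. The new machine first traverses the input depth-first. At each
node it stores the child number, or a mark for the root, and the types of the lower sides
at the children for blank memory.

It then simulates $H$. Whenever it crosses an edge, it carries in its state the type of
the side that it leaves, and stores this type at the node where it arrives. It can compute
this type from the label, the memory and the stored types at the node that it leaves. The
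memory of a side can change only while the head is in that side. So the node under the
head always holds the correct types of all sides that hang off it, and these determine the
rule of $H$.

The traversal adds a bounded number of visits to each node. Fewer than $\beta$ consecutive
instructions leave the head in place, and these are merged into one right-hand side. The
finitely many inputs with a single node are handled by direct rules.

\subsection*{Proof of Lemma~\ref{lm:conf}}

(1) The path to a step $\nu$ can be replayed from $c_\nu$. Start in the initial
configuration, and at each step take the child given by the next unused entry of $c_\nu$ at
the head position. Stop when there is no such entry. If the lists of $c_\nu$ are prefixes of
those of $c_{\nu'}$, then the replay of $c_{\nu'}$ makes the same choices until it reaches
$\nu$. So $\nu$ is an ancestor of $\nu'$. The converse holds because lists only grow.

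The replay can be carried out by a Hennie machine whose input is $s$, annotated by an
arbitrary configuration $c$. It rejects if an entry is not a valid child number. When it
stops, it outputs a leaf that tells whether the simulated configuration equals $c$.
Regularity follows from Proposition~\ref{prop:refl}.

(2) Consider the machine whose input is $s$, annotated by $c=(q,u,w)$. It copies $w$ into its
memory, walks to $u$, and simulates $H$ from the state $q$, treating the silent symbol as an
ordinary output symbol. The lists bound its visits, and its output is $t_c$. Apply
Proposition~\ref{prop:refl}. Inputs that do not code a configuration are recognized by
look-around and mapped to a fixed leaf.

(3) Consider the machine whose input is $s$, annotated by $P$. It simulates $H$ and outputs
every step $\nu$, silent or not, together with the value $g(s,P,c_\nu)$, which it obtains by
look-around. Its output is the annotated computation tree. Apply
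Proposition~\ref{prop:refl} once more.
\qed

\end{document}
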